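\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
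\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\Cogen}{\mathsf{Cogen}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[IE-closed subcategories over arbitrary artin algebras]{Image-extension-closed subcategories of module categories of arbitrary artin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the subcategories closed under images and extensions (IE-closed subcategories) of the module category of an arbitrary artin algebra. The functorially finite ones correspond bijectively to basic twin tilting modules. This removes the hereditary hypothesis from a theorem of Enomoto and Sakai, and shows that such a subcategory has the same finite number of indecomposable Ext-projectives and Ext-injectives. By allowing infinitely generated modules, we also remove functorial finiteness. The proofs realize every IE-closed subcategory as the intersection of a cogenerating torsion class and a generating torsion-free class in a canonical length category.
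\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda$ be an artin algebra. A subcategory of $\fmod\Lambda$ is \emph{IE-closed} if it is closed under images and extensions. These subcategories are exactly the intersections of a torsion class with a torsion-free class \cite[Proposition 2.3]{ES}, and they include all wide subcategories and all ICE-closed subcategories \cite{ES2}.

For hereditary $\Lambda$, Enomoto and Sakai \cite[Theorem 2.14]{ES} classified the functorially finite IE-closed subcategories by \emph{twin rigid modules}. These are the pairs $(P,I)$ of rigid modules admitting exact sequences $0\to P_1\to P_0\to I\to0$ and $0\to P\to I^0\to I^1\to0$ with $P_i\in\add P$ and $I^i\in\add I$. Their bijection sends a subcategory to its Ext-progenerator and its Ext-injective cogenerator. For general $\Lambda$ they left open both the classification and the existence of these two modules.

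The closest later work is due to Gao, Liu and Liu \cite{GLL}. Over a finite-dimensional algebra, they use support $\tau$-tilting theory to classify the IE-closed subcategories $\CC$ which are \emph{left and right finite}, meaning that the torsion class and the torsion-free class generated by $\CC$ are functorially finite. This covers all functorially finite IE-closed subcategories if $\Lambda$ is hereditary or $\tau$-tilting finite. It does not do so in general; see \cite[Example 4.13]{Asa} and Example~\ref{ex:sl2}.

In this paper we remove the hypothesis on the algebra, and then the hypothesis on the subcategory. The following notion takes the place of twin rigid modules. Tilting modules have projective dimension at most one throughout, and cotilting modules are their duals.

\begin{definition}\label{def:twin}
A pair $(P,I)$ of modules in $\fmod\Lambda$ is a \emph{twin tilting module} if it has the following properties.
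\begin{enumerate}[label=(T\arabic*)]
\item $\Ext^1_\Lambda(P,I)=0$.
\item There are exact sequences
\[
P_1\longrightarrow P_0\xrightarrow{\ p\ } I\longrightarrow0,\qquad
0\longrightarrow P\xrightarrow{\ \iota\ } I^0\longrightarrow I^1
\]
with $P_i\in\add P$ and $I^i\in\add I$, where $p$ is a right $\add P$-approximation and $\iota$ is a left $\add I$-approximation.
\item $P$ is a tilting module over $\End_\Lambda(P)$, and $I$ is a cotilting module over $\End_\Lambda(I)$.
\end{enumerate}
\end{definition}

Over a hereditary algebra these are exactly the twin rigid modules (Remark~\ref{rem:hereditary}). Our main result is the following.

\begin{theoremi}[= Theorem~\ref{thm:main}, Corollary~\ref{cor:number}]\label{thm:A}
Let $\Lambda$ be any artin algebra. Every functorially finite IE-closed subcategory $\CC$ of $\fmod\Lambda$ has a basic Ext-progenerator $\bP(\CC)$ and a basic Ext-injective cogenerator $\bI(\CC)$. The maps
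\[
\CC\mapsto(\bP(\CC),\bI(\CC)),\qquad (P,I)\mapsto\Fac P\cap\Sub I
\]
are inverse bijections between
\begin{enumerate}
\item the functorially finite IE-closed subcategories of $\fmod\Lambda$, and
\item the isomorphism classes of basic twin tilting $\Lambda$-modules.
\end{enumerate}
For each twin tilting module $(P,I)$ we have $|P|=|I|$, and the algebras $\End_\Lambda(P)$ and $\End_\Lambda(I)$ are derived equivalent.
\end{theoremi}

Auslander and Smal{\o} \cite{AS2} asked whether a functorially finite extension-closed subcategory has an Ext-progenerator $P$ and an Ext-injective cogenerator $I$, and whether $|P|=|I|$. Theorem~\ref{thm:A} gives a positive answer for IE-closed subcategories. The hereditary case is \cite[Remark 3.8]{ES}.

The main tool is a change of rings. Let $B=B_\CC$ be the endomorphism algebra of the forgetful functor on $\CC$. The \emph{hull} $\cA_\CC$ of $\CC$ is the category of $B$-modules which are subquotients of objects of $\CC$. This is a form of Nori's diagram category \cite[Chapter 7]{HM}. The new point is that closure under images and extensions has the following consequence.

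\begin{theoremi}[= Theorems~\ref{thm:hull} and~\ref{thm:cov}]\label{thm:B}
Let $\CC$ be any IE-closed subcategory of $\fmod\Lambda$. In $\cA_\CC$, the quotients of objects of $\CC$ form a cogenerating torsion class, the subobjects of objects of $\CC$ form a generating torsion-free class, and $\CC$ is their intersection. If $\CC$ is covariantly finite, then $B$ is an artin algebra, $\cA_\CC=\fmod B$, and $\CC$ has an Ext-progenerator, which is a tilting $B$-module.
\end{theoremi}

The map $\Lambda\to B$ need not be a ring epimorphism, and the hull cannot be replaced by a wide subcategory of $\fmod\Lambda$ (Example~\ref{ex:square}).

Since the first half of Theorem~\ref{thm:B} has no finiteness hypothesis, it leads to a classification of all IE-closed subcategories. For this we introduce \emph{large twin tilting modules} (Definition~\ref{def:large}). They are pairs $(J,I)$ of a left and a right $\Lambda$-module, possibly infinitely generated, in which $J$ plays the role of the dual $DP$. As usual for large cotilting modules, two pairs are \emph{equivalent} if their components cogenerate the same classes of modules.

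\begin{theoremi}[= Theorem~\ref{thm:large}]\label{thm:C}
For every artin algebra $\Lambda$, the map
\[
(J,I)\mapsto\{X\in\fmod\Lambda\mid X\in\Cogen I,\ DX\in\Cogen J\}
\]
is a bijection from the equivalence classes of large twin tilting modules to the set of all IE-closed subcategories of $\fmod\Lambda$.
\end{theoremi}

Finally, we determine which modules $P$ occur as Ext-progenerators, and we show that the IE-closed subcategories with a given Ext-progenerator form an interval in a lattice of torsion-free classes (Theorem~\ref{thm:interval}). This extends the mutation theorem \cite[Theorem 3.14]{ES} from representation-finite hereditary algebras to $\tau$-tilting finite algebras (Corollary~\ref{cor:mutation}).

\medskip\noindent
{\bf Organization.}
Section~\ref{sec:hull} constructs the hull. Section~\ref{sec:class} proves the two classifications. Section~\ref{sec:mut} treats a fixed Ext-progenerator and mutation. Section~\ref{sec:ex} contains examples, one of which answers \cite[Question 2.7]{ES} negatively. The results we use from tilting theory are stated in Appendix~\ref{sec:app}.

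\medskip\noindent
{\bf Conventions and notation.}
Artin algebras are taken over a fixed commutative artinian ring $R$, and $D$ is the Matlis duality of $R$. We write $\Mod\Lambda$ for the category of right $\Lambda$-modules and $\fmod\Lambda$ for that of the finitely generated ones. Subcategories are full and closed under isomorphisms and finite direct sums.

For $M\in\fmod\Lambda$, the categories $\add M$, $\Fac M$ and $\Sub M$ consist of the summands, quotients and submodules of the modules $M^n$. A subscript indicates the ring if it is not $\Lambda$. The number of isomorphism classes of indecomposable summands of $M$ is $|M|$. We call $M$ \emph{rigid} if $\Ext^1_\Lambda(M,M)=0$. For any module $I$, the class $\Cogen I$ consists of the submodules of products of copies of $I$. Being basic or isomorphic is understood componentwise for pairs.

Let $\CC$ be an IE-closed subcategory. A \emph{finite cover} of $\CC$ is a module $M\in\CC$ with $\CC\subseteq\Fac M$. A module $P\in\CC$ is an \emph{Ext-progenerator} if $\Ext^1_\Lambda(P,\CC)=0$ and each $X\in\CC$ admits an exact sequence $0\to X'\to P'\to X\to0$ with $P'\in\add P$ and $X'\in\CC$. Then $\add P$ is the class of all Ext-projectives in $\CC$, so a basic Ext-progenerator $\bP(\CC)$ is unique up to isomorphism. \emph{Ext-injective cogenerators} and $\bI(\CC)$ are defined dually.

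\section{The hull of an IE-closed subcategory}\label{sec:hull}

In this section we prove the first half of Theorem~\ref{thm:B}. We start with the algebra which defines the hull.

\begin{definition}
For a subcategory $\CC$ of $\fmod\Lambda$, let $B_\CC$ be the $R$-algebra of all families $b$ of $R$-linear maps $X\to X$, $x\mapsto xb$, indexed by $X\in\CC$, such that $f(xb)=f(x)b$ for every morphism $f$ in $\CC$. For $M\in\fmod\Lambda$ put $B_M:=B_{\add M}$.
\end{definition}

Evaluation at $M$ identifies $B_M$ with the biendomorphism ring of $M$, that is, the ring of $\End_\Lambda(M)$-linear endomorphisms of $M$ acting on the right. In particular, $B_M$ is an artin algebra.

Put $B=B_\CC$. Each $X\in\CC$ has a canonical right $B$-module structure, which restricts to the given one along the natural homomorphism $\Lambda\to B$. By construction, $\Hom_B(X,Y)=\Hom_\Lambda(X,Y)$ for $X,Y\in\CC$. We therefore regard $\CC$ also as a subcategory of $\Mod B$. Thus a $B$-module \emph{lies in $\CC$} if it is isomorphic to an object of $\CC$ with the canonical action.

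\subsection{Subcategories closed under images}

In this subsection \emph{we only assume that $\CC$ is closed under images}. In particular, $\CC$ is closed under direct summands.

Let $\Sub_B\CC$, $\Fac_B\CC$ and $\cA=\cA_\CC$ be the categories of $B$-submodules, $B$-quotients and $B$-subquotients of objects of $\CC$. We call $\cA$ the \emph{hull} of $\CC$. It is closed under submodules, quotients and finite sums in $\Mod B$, so it is an abelian length category. The class $\Sub_B\CC$ is \emph{generating}: each object of $\cA$ is a quotient of one of its objects. Dually, $\Fac_B\CC$ is \emph{cogenerating}. Closure under images gives
\begin{equation}\label{eq:int}
\CC=\Fac_B\CC\cap\Sub_B\CC.
\end{equation}
We have $B_{D\CC}=B^{\op}$, and $D$ is a duality between $\cA_\CC$ and $\cA_{D\CC}$. Hence every statement below has a dual.

The first lemma describes all $B$-submodules in terms of morphisms in $\CC$.

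\begin{lemma}\label{lem:key}
Let $N$ be a $B$-submodule of $M\in\CC$. There is an exact sequence of $B$-modules
\[
0\longrightarrow N\longrightarrow X\longrightarrow W\longrightarrow0
\]
with $X,W\in\CC$ such that the inclusion $N\to M$ extends to a morphism $X\to M$.
\end{lemma}
\begin{proof}
The subcategories $\add U$ with $U\in\CC$ and $M\in\add U$ form a directed set, and $B=\varprojlim B_U=D(\varinjlim DB_U)$. As $DB_M$ has finite length, we can choose $U$ so that $DB_M\to DB_U$ has the same kernel as the map from $DB_M$ to the direct limit. Since $D$ is exact, $B$ and $B_U$ then have the same image in $B_M$. Thus $mB=mB_U$ for all $m\in M$.

Put $\Gamma=\End_\Lambda(U)$. Choose generators $u_1,\dots,u_n$ of the $\Gamma$-module $U$ and defining relations $\sum_i\gamma_{si}u_i=0$ for $1\le s\le l$. Put $u=(u_1,\dots,u_n)\in U^n$ and $\gamma=(\gamma_{si})\colon U^n\to U^l$. A tuple in $U^n$ is the image of $u$ under a $\Gamma$-linear endomorphism of $U$ if and only if it satisfies the relations. In other words, $uB_U=\Ker\gamma$.

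Let $m\in M$. Since $M\in\add U$ and the $u_i$ generate $U$ over $\Gamma$, there is a $\Lambda$-linear map $g_m\colon U^n\to M$ with $g_m(u)=m$. Hence
\[
mB=mB_U=g_m(uB_U)=g_m(\Ker\gamma).
\]
Take the direct sum over finitely many generators $m$ of $N$. This gives morphisms $g\colon Y\to M$ and $\pi\colon Y\to Y'$ in $\CC$ with $N=g(\Ker\pi)$. Let $X$ be the image of $(g,\pi)\colon Y\to M\oplus Y'$, and let $W=\im\pi$. Both lie in $\CC$. The projection $X\to W$ is surjective with kernel $N\oplus0$, and the projection $X\to M$ extends the inclusion of $N$.
\end{proof}

\begin{lemma}\label{lem:factor}
Every $B$-linear map $\varphi\colon K\to Z$ with $K\in\Sub_B\CC$ and $Z\in\Fac_B\CC$ factors through an object of $\CC$.
\end{lemma}
\begin{proof}
Choose an inclusion $K\subseteq M$ and a surjection $q\colon Y\to Z$ of $B$-modules with $M,Y\in\CC$. Apply Lemma~\ref{lem:key} to
\[
N=\{(k,y)\in K\oplus Y\mid\varphi(k)=q(y)\}\subseteq M\oplus Y.
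\]
We obtain a morphism $\pi\colon X\to W$ in $\CC$ with kernel $N$, and a morphism $(g,h)\colon X\to M\oplus Y$ extending the inclusion of $N$. The kernel of $(g,\pi)\colon X\to M\oplus W$ is $N_0:=0\oplus\Ker q\subseteq N$. Hence $X/N_0\in\CC$, and $qh$ induces a map $X/N_0\to Z$. Since $q$ is surjective, the first projection gives $N/N_0\cong K$. The composite $K\cong N/N_0\subseteq X/N_0\to Z$ is $\varphi$.
\end{proof}

\subsection{The IE-closed case}

We now add closure under extensions.

\begin{theorem}\label{thm:hull}
Let $\CC$ be an IE-closed subcategory of $\fmod\Lambda$, and put $B=B_\CC$ and $\cA=\cA_\CC$.
\begin{enumerate}
\item For $X\in\CC$ and $N\in\cA$, all $\Lambda$-linear maps $X\to N$ and $N\to X$ are $B$-linear.
\item $\CC$ is closed under extensions in $\cA$.
\item $\Fac_B\CC$ is a cogenerating torsion class in $\cA$, and $\Sub_B\CC$ is a generating torsion-free class in $\cA$. Their intersection is $\CC$.
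\end{enumerate}
\end{theorem}
\begin{proof}
(1) By duality it suffices to treat a $\Lambda$-linear map $f\colon X\to N$. Enlarging $N$, we may assume that $N\in\Fac_B\CC$. The dual of Lemma~\ref{lem:key} gives an exact sequence $0\to W\to Y\xrightarrow{q}N\to0$ of $B$-modules with $W,Y\in\CC$. Its pullback along $f$, formed in $\fmod\Lambda$, is an exact sequence $0\to W\to E\xrightarrow{p}X\to0$ together with a map $h\colon E\to Y$ such that $fp=qh$. Now $E\in\CC$, so $p$ and $h$ are $B$-linear for the canonical action on $E$. Thus $fp$ is $B$-linear. As $p$ is surjective, $f$ is $B$-linear.

(2) Let $E\in\cA$ be an extension of two objects of $\CC$. Its underlying $\Lambda$-module $E_0$ belongs to $\CC$, and so carries a canonical action of $B$. By (1), the identity map $E_0\to E$ is $B$-linear. Hence $E$ lies in $\CC$.

(3) By \eqref{eq:int} and duality, we only need to show that $\Sub_B\CC$ is closed under extensions in $\cA$. Let $0\to Y\to E\to K\to0$ be exact in $\cA$ with $Y,K\in\Sub_B\CC$. Pushing out along an embedding of $Y$ into an object of $\CC$ enlarges $E$, so we may assume that $Y\in\CC$.

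Embed $E$ into some $Z\in\Fac_B\CC$. By Lemma~\ref{lem:factor}, the inclusion $K=E/Y\to Z/Y$ factors as $K\to X\to Z/Y$ with $X\in\CC$. The pullback $E'=Z\times_{Z/Y}X$ is an extension of $X$ by $Y$ in $\cA$, so $E'\in\CC$ by (2). The maps $E\subseteq Z$ and $E\to K\to X$ define an embedding $E\to E'$.
\end{proof}

\section{Classification of IE-closed subcategories}\label{sec:class}

\subsection{The functorially finite case}

We first prove that Ext-progenerators exist. This was known when $\Lambda$ is hereditary \cite[Lemma 2.6]{ES}, and when $\CC$ is the intersection of a functorially finite torsion class with a torsion-free class \cite[Proposition 5]{Kal}.

\begin{theorem}\label{thm:cov}
The following are equivalent for an IE-closed subcategory $\CC$ of $\fmod\Lambda$.
\begin{enumerate}
\item $\CC$ has an Ext-progenerator.
\item $\CC$ has a finite cover.
\item $\CC$ is covariantly finite.
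\end{enumerate}
If they hold, then $B=B_\CC$ is an artin algebra and $\cA_\CC=\fmod B$. Moreover, each Ext-progenerator $P$ is a tilting $B$-module with $\Fac_BP=\Fac_B\CC$, it is a tilting module over $\End_\Lambda(P)$, and $B\to B_P$ is an isomorphism.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). The equivalence of (2) and (3) is due to Auslander and Smal{\o} \cite[Theorem 4.5]{AS}; see \cite[Lemma 2.6]{ES}.

Let $M$ be a finite cover. Every object of $\CC$ is a $B$-quotient of a power of $M$, so $B$ acts faithfully on $M$. Hence $B$ is an artin algebra, and $B_B$ embeds in a power of $M$. It follows that $\cA_\CC=\fmod B$. By Theorem~\ref{thm:hull}, $\Fac_B\CC=\Fac_BM$ is a cogenerating torsion class, and thus contains $DB$. Proposition~\ref{prop:tilt}(3) gives a tilting $B$-module $P$ with $\Fac_BP=\Fac_B\CC$.

The dual of Lemma~\ref{lem:key} gives an exact sequence $0\to W\to Y\to P\to0$ with $W,Y\in\CC$. It splits because $\Ext^1_B(P,\Fac_BP)=0$. Hence $P\in\CC$. Any extension of $P$ by an object of $\CC$ in $\fmod\Lambda$ has all its terms in $\CC$. It is therefore a sequence of $B$-modules, and splits. Thus $\Ext^1_\Lambda(P,\CC)=0$.

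Each $X\in\CC$ admits an exact sequence $0\to X'\to P'\to X\to0$ with $P'\in\add P$ and $X'\in\Fac_BP$, by Proposition~\ref{prop:tilt}(1). Here $X'\in\CC$ by \eqref{eq:int}. So $P$ is an Ext-progenerator. Any other one has the same additive closure, and is also a tilting $B$-module. The last two assertions follow from Proposition~\ref{prop:tilt}(2), since $\End_\Lambda(P)=\End_B(P)$.
\end{proof}

Next we characterize twin tilting modules. Note that $(P,I)$ is twin tilting over $\Lambda$ if and only if $(DI,DP)$ is twin tilting over $\Lambda^{\op}$.

\begin{proposition}\label{prop:twin}
The following are equivalent for $P,I\in\fmod\Lambda$.
\begin{enumerate}
\item $(P,I)$ is a twin tilting module.
\item There is a homomorphism $\Lambda\to B$ of artin $R$-algebras such that $P$ is the restriction of a tilting $B$-module, $I$ is the restriction of a cotilting $B$-module, and
\[
\Hom_B(P,I)=\Hom_\Lambda(P,I),\qquad \Ext^1_B(P,I)=0=\Ext^1_\Lambda(P,I).
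\]
\item $\CC:=\Fac P\cap\Sub I$ is IE-closed, with Ext-progenerator $P$ and Ext-injective cogenerator $I$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) $\Rightarrow$ (2): Put $B=B_{P\oplus I}$. We claim that the restriction map $B\to B_P$ is bijective. It is injective because $I\in\Fac P$.

Let $b\in B_P$. Since $b$ commutes with the map $P_1\to P_0$ in (T2), it induces an action on $I$ which commutes with $p$. Every map from $\add P$ to $I$ factors through $p$, and hence commutes with $b$. Now let $h$ be a $\Lambda$-linear map from $I$ to $P$ or to $I$. Then $hp$ commutes with $b$, and so does $h$, as $p$ is surjective. Thus $b$ commutes with all of $\End_\Lambda(P\oplus I)$, which proves the claim. Dually, $B\to B_I$ is bijective.

By (T3), Proposition~\ref{prop:tilt}(2) and its dual, $P$ is a tilting $B$-module and $I$ is a cotilting $B$-module. The definition of $B$ gives $\Hom_B(P,I)=\Hom_\Lambda(P,I)$. In particular $I\in\Fac_BP$, so $\Ext^1_B(P,I)=0$. The remaining equality is (T1).

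(2) $\Rightarrow$ (3): Put $\CC'=\Fac_BP\cap\Sub_BI$. Since $\Ext^1_B(P,I)=0$, Proposition~\ref{prop:tilt}(1) and its dual show that $P,I\in\CC'$. They also give, for each $X\in\CC'$, exact sequences
\begin{equation}\label{eq:two}
0\to X'\to P'\to X\to0,\qquad 0\to X\to I'\to X''\to0
\end{equation}
with $P'\in\add P$, $I'\in\add I$ and all terms in $\CC'$.

Let $f\colon X\to Y$ be a $\Lambda$-linear map between objects of $\CC'$. Its composite with a $B$-linear surjection $P^m\to X$ and a $B$-linear injection $Y\to I^n$ is $B$-linear by hypothesis. Hence $f$ is $B$-linear. Both $\CC$ and $\CC'$ consist of the images of the maps $P^m\to I^n$, so restriction of scalars identifies $\CC'$ with $\CC$.

For $X\in\CC$ we have $\Ext^1_B(P,X)=0$, so the map $\Hom_\Lambda(P,I')\to\Hom_\Lambda(P,X'')$ is surjective. Therefore $\Ext^1_\Lambda(P,X)$ embeds in $\Ext^1_\Lambda(P,I')=0$. Dually, $\Ext^1_\Lambda(X,I)=0$.

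Let $0\to Y\to E\to X\to0$ be exact in $\fmod\Lambda$ with $X,Y\in\CC$. A surjection $P^m\to X$ lifts to $E$, so $E\in\Fac P$. Dually $E\in\Sub I$. Thus $\CC$ is closed under extensions, and it is clearly closed under images. The sequences \eqref{eq:two} now give (3).

(3) $\Rightarrow$ (1): Condition (T1) is clear. Choose an exact sequence $0\to X\to P_0\xrightarrow{p}I\to0$ with $P_0\in\add P$ and $X\in\CC$. Then $X\in\Fac P$, and $p$ is a right $\add P$-approximation since $\Ext^1_\Lambda(P,X)=0$. This and the dual argument give (T2). Theorem~\ref{thm:cov} and its dual give (T3).
\end{proof}

\begin{theorem}\label{thm:main}
For every artin algebra $\Lambda$, the maps $\CC\mapsto(\bP(\CC),\bI(\CC))$ and $(P,I)\mapsto\Fac P\cap\Sub I$ are well-defined inverse bijections between the functorially finite IE-closed subcategories of $\fmod\Lambda$ and the isomorphism classes of basic twin tilting $\Lambda$-modules.
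\end{theorem}
\begin{proof}
Let $\CC$ be functorially finite and IE-closed. By Theorem~\ref{thm:cov} and its dual, $P=\bP(\CC)$ and $I=\bI(\CC)$ exist. We have $\CC\subseteq\Fac P\cap\Sub I$, and equality holds because $\CC$ is closed under images. So $(P,I)$ is twin tilting by Proposition~\ref{prop:twin}.

Conversely, let $(P,I)$ be a basic twin tilting module. By the same proposition, $\CC=\Fac P\cap\Sub I$ is IE-closed with $\bP(\CC)\cong P$ and $\bI(\CC)\cong I$. It is functorially finite by Theorem~\ref{thm:cov} and its dual.
\end{proof}

\begin{corollary}\label{cor:number}
If $(P,I)$ is a twin tilting module, then $|P|=|I|$, and $\End_\Lambda(P)$ is derived equivalent to $\End_\Lambda(I)$.
\end{corollary}
\begin{proof}
Over $B=B_{P\oplus I}$, the module $P$ is tilting and $I$ is cotilting. Their endomorphism rings over $B$ and over $\Lambda$ agree. By Proposition~\ref{prop:tilt}(2) and its dual, both numbers equal $|B|$ and both algebras are derived equivalent to $B$.
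\end{proof}

\begin{remark}\label{rem:hereditary}
If $\Lambda$ is hereditary, condition (3) of Proposition~\ref{prop:twin} characterizes twin rigid modules \cite[Propositions 2.12 and 2.13]{ES}. So twin tilting and twin rigid modules coincide, and Theorem~\ref{thm:main} specializes to the bijection of Enomoto and Sakai.

Two other classical cases can be read from condition (2). Taking $B=\Lambda$ and $I=D\Lambda$ gives the torsion classes of tilting modules. For $(P,I)=(B,DB)$, the condition says that $\Lambda\to B$ is a ring epimorphism with $\Tor_1^\Lambda(B,B)=0$, and $\CC$ is the wide subcategory $\fmod B$.
\end{remark}

\subsection{The general case}

In this subsection we drop functorial finiteness. Let $\CC$ be closed under images and put $B=B_\CC$. Let $\GG_\CC$ be the category of $B$-modules which are sums of submodules lying in $\cA_\CC$. It is closed under submodules, quotients and direct sums in $\Mod B$. Hence it is a locally noetherian Grothendieck category, and its noetherian objects form $\cA_\CC$. We write $I^{[\kappa]}$ for the product of $\kappa$ copies of $I$ in $\GG_\CC$. This is the largest submodule of the usual product which lies in $\GG_\CC$. Cotilting objects of Grothendieck categories are recalled in Appendix~\ref{sec:app}.

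For a left $\Lambda$-module $J$ and a right $\Lambda$-module $I$, define
\begin{align*}
\CC(J,I)&=\{X\in\fmod\Lambda\mid X\in\Cogen I,\ DX\in\Cogen J\},\\
\EE(J,I)&=\varinjlim\Ext^1_\Lambda(DJ',I'),
\end{align*}
where $J'$ and $I'$ run through the finitely generated $\Lambda$-submodules of $J$ and $I$. The category $\CC(J,I)$ is always closed under images. For $P,I\in\fmod\Lambda$ we have $\CC(DP,I)=\Fac P\cap\Sub I$ and $\EE(DP,I)=\Ext^1_\Lambda(P,I)$.

Put $\CC=\CC(J,I)$, and suppose that $I$ is the sum of its submodules in $\CC$. The image of any $\Lambda$-linear map from an object of $\CC$ to $I$ lies in $\CC$. So the submodules of $I$ in $\CC$ form a directed set, and their canonical actions make $I$ an object of $\GG_\CC$. For this action every $\Lambda$-linear map from an object of $\CC$ to $I$ is $B$-linear. A module of finite length cogenerated by $I$ embeds in a finite power of $I$, and it follows that
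\begin{equation}\label{eq:cogen}
\cA_\CC\cap\Cogen_BI=\Sub_B\CC.
\end{equation}
The same remarks apply to $J$ and $D\CC$.

\begin{definition}\label{def:large}
The pair $(J,I)$ is a \emph{large twin tilting module} if the following hold for $\CC=\CC(J,I)$.
\begin{enumerate}[label=(L\arabic*)]
\item $I$ is the sum of its submodules in $\CC$, and $J$ is the sum of its submodules in $D\CC$.
\item $I$ is a cotilting object of $\GG_\CC$, and $J$ is a cotilting object of $\GG_{D\CC}$.
\item $\EE(J^{[\kappa]},I^{[\kappa]})=0$ for every cardinal $\kappa$.
\end{enumerate}
Two such pairs $(J,I)$ and $(J',I')$ are \emph{equivalent} if $\Cogen I=\Cogen I'$ in $\Mod\Lambda$ and $\Cogen J=\Cogen J'$ in $\Mod\Lambda^{\op}$.
\end{definition}

The next lemma allows us to compute the limit in (L3) within $\CC$.

\begin{lemma}\label{lem:union}
Let $\CC$ be closed under images, and let $I$ be a cotilting object of $\GG_\CC$ satisfying \eqref{eq:cogen}. Then every finite subset of $I^{[\kappa]}$ is contained in a $B$-submodule which lies in $\CC$.
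\end{lemma}
\begin{proof}
The $B$-submodule $N$ generated by the subset lies in $\Sub_B\CC$ by \eqref{eq:cogen}. Take an exact sequence $0\to N\to X\to W\to0$ as in Lemma~\ref{lem:key}. Since $W\in\Cogen_BI$, we have $\Ext^1_{\GG_\CC}(W,I)=0$. So each component of the inclusion $N\to I^{[\kappa]}$ extends to $X$. The image of the resulting map $X\to I^{[\kappa]}$ contains $N$, and lies in $\CC$ by \eqref{eq:int} and \eqref{eq:cogen}.
\end{proof}

\begin{theorem}\label{thm:large}
The map $(J,I)\mapsto\CC(J,I)$ induces a bijection from the equivalence classes of large twin tilting modules to the set of all IE-closed subcategories $\CC$ of $\fmod\Lambda$.

One can choose $J$ finitely generated if and only if $\CC$ is covariantly finite, and then one can take $J=D\bP(\CC)$. One can choose $I$ finitely generated if and only if $\CC$ is contravariantly finite, and then one can take $I=\bI(\CC)$.
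\end{theorem}
\begin{proof}
\emph{Step 1: $\CC=\CC(J,I)$ is closed under extensions.}
By (L2), \eqref{eq:cogen} and Proposition~\ref{prop:large}(1), the class $\Sub_B\CC$ is closed under extensions in $\cA_\CC$. Dually so is $\Fac_B\CC$, and hence so is $\CC$. We must pass from $\cA_\CC$ to $\fmod\Lambda$.

Let $\xi\colon0\to Y\to E\to X\to0$ be exact in $\fmod\Lambda$ with $X,Y\in\CC$. For sufficiently large $\kappa$, Proposition~\ref{prop:large}(1) gives embeddings $Y\subseteq I^{[\kappa]}$ and $DX\subseteq J^{[\kappa]}$ whose cokernels are cogenerated, as $B$-modules, by $I$ and $J$ respectively. By (L3) and Lemma~\ref{lem:union}, there are $B$-submodules
\[
Y\subseteq Y'\subseteq I^{[\kappa]},\qquad DX\subseteq DX'\subseteq J^{[\kappa]}
\]
with $X',Y'\in\CC$ such that $\xi$ maps to zero in $\Ext^1_\Lambda(X',Y')$. We have $Y'/Y\in\CC$ by \eqref{eq:int} and \eqref{eq:cogen}.

Let $0\to Y\to E'\to X'\to0$ be the pullback of $\xi$ along the surjection $X'\to X$. Its class vanishes in $\Ext^1_\Lambda(X',Y')$. It is therefore also the pullback of $0\to Y\to Y'\to Y'/Y\to0$ along a $\Lambda$-linear map $X'\to Y'/Y$. This map is a morphism in $\CC$, so it is $B$-linear. Thus $E'$ underlies an extension of $X'$ by $Y$ in $\cA_\CC$, and $E'\in\CC$. We have shown that $E$ is a quotient of an object of $\CC$. Dually, it is a submodule of an object of $\CC$. Hence $E\in\CC$.

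\emph{Step 2: surjectivity.}
Let $\CC$ be IE-closed. By Theorem~\ref{thm:hull}(3) and Proposition~\ref{prop:large}(2), there is a cotilting object $I$ of $\GG_\CC$ satisfying \eqref{eq:cogen}. Choose any such $I$, and choose $J$ in the same way for $D\CC$.

By Lemma~\ref{lem:union}, $I$ is a directed union of $B$-submodules lying in $\CC$. Together with \eqref{eq:cogen}, this shows that the finitely generated $\Lambda$-modules cogenerated by $I$ are exactly the $\Lambda$-submodules of objects of $\CC$. The same holds for $J$ and $D\CC$. As $\CC$ is closed under images, we get $\CC(J,I)=\CC$. So (L1) holds, the actions of $B$ which it induces on $I$ and $J$ are the given ones, and (L2) holds.

By Lemma~\ref{lem:union}, an element of $\EE(J^{[\kappa]},I^{[\kappa]})$ is represented by a sequence $0\to Y\to E\to X\to0$ in $\fmod\Lambda$, where $X,Y\in\CC$ and $Y$ is a $B$-submodule of $I^{[\kappa]}$. Since $E\in\CC$, this is a sequence in $\GG_\CC$. As $\Ext^1_{\GG_\CC}(X,I)=0$, the inclusion of $Y$ extends to a map $E\to I^{[\kappa]}$. If $Y'$ is its image, the class of the sequence vanishes in $\Ext^1_\Lambda(X,Y')$. This proves (L3).

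\emph{Step 3: the fibres.}
Equivalent pairs clearly give the same subcategory. Suppose that $(J,I)$ and $(J',I')$ both give $\CC$. By \eqref{eq:cogen} and Proposition~\ref{prop:large}(2), the objects $I$ and $I'$ have the same cotilting class in $\GG_\CC$. Each therefore embeds in a product of copies of the other. The same applies to $J$ and $J'$, so the pairs are equivalent.

\emph{Step 4: finiteness.}
If $J$ is finitely generated, then $DJ$ belongs to $\CC$ by (L1) and is a finite cover. Conversely, let $\CC$ be covariantly finite. By Theorem~\ref{thm:cov}, $B$ is an artin algebra, $\GG_{D\CC}=\Mod B^{\op}$, and $D\bP(\CC)$ is a cotilting $B^{\op}$-module satisfying the analogue of \eqref{eq:cogen}. By Proposition~\ref{prop:large}(3) it can be chosen as $J$ in Step 2. The assertion on $I$ is dual.
\end{proof}

\section{Ext-progenerators and mutation of twin tilting modules}\label{sec:mut}

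In this section we fix $P\in\fmod\Lambda$ and describe all IE-closed subcategories with Ext-progenerator $P$. By Theorem~\ref{thm:cov}, this accounts for all covariantly finite IE-closed subcategories. Put
\[
B:=B_P,\qquad \Theta:=\Tor_1^\Lambda(P,B)\in\fmod B.
\]
The following extends \cite[Proposition 3.4]{ES}, where the partners of a rigid module over a hereditary algebra are described by tilting modules over $\End_\Lambda(P)$.

\begin{theorem}\label{thm:interval}
The module $P$ is an Ext-progenerator of some IE-closed subcategory of $\fmod\Lambda$ if and only if the following conditions hold.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $P$ is rigid.
\item $P$ is a tilting module over $\End_\Lambda(P)$.
\item The multiplication map $P\otimes_\Lambda B\to P$ is bijective.
\end{enumerate}
In this case $\FF\mapsto\CC_\FF:=\Fac_BP\cap\FF$ is an isomorphism between the following posets.
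\begin{enumerate}
\item The torsion-free classes $\FF$ of $\fmod B$ with $P\in\FF$ and $\Hom_B(\Theta,\FF)=0$.
\item The IE-closed subcategories of $\fmod\Lambda$ with Ext-progenerator $P$.
\end{enumerate}
The inverse is $\CC\mapsto\Sub_B\CC$. In particular, {\upshape(2)} is a complete lattice.
\end{theorem}
\begin{proof}
By adjunction, (c) holds if and only if $\Hom_\Lambda(P,N)=\Hom_B(P,N)$ for all $N\in\fmod B$. So the three conditions are necessary by Theorems~\ref{thm:hull}(1) and~\ref{thm:cov}.

Assume (a)--(c). Then $P$ is a tilting $B$-module, and restriction to $\Lambda$ is fully faithful on $\Fac_BP$. We claim that
\begin{equation}\label{eq:theta}
\Ext^1_\Lambda(P,Y)\cong\Hom_B(\Theta,Y)\qquad\text{for }Y\in\Fac_BP.
\end{equation}
If $Y$ is injective over $B$, such an isomorphism, natural in $Y$, comes from applying $\Hom_\Lambda(-,Y)\cong\Hom_B(-\otimes_\Lambda B,Y)$ to a projective resolution of $P$.

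Now let $Y\subseteq N$ be $B$-modules with $Y\in\Fac_BP$ and $N\in\fmod B$. By (c) and $\Ext^1_B(P,Y)=0$, the map $\Hom_\Lambda(P,N)\to\Hom_\Lambda(P,N/Y)$ is surjective. Hence $\Ext^1_\Lambda(P,Y)\to\Ext^1_\Lambda(P,N)$ is injective. Take an injective copresentation $0\to Y\to Q^0\to Q^1$ in $\fmod B$, and apply this to $Y\subseteq Q^0$ and to $Q^0/Y\subseteq Q^1$. We find that $\Ext^1_\Lambda(P,Y)$ is the kernel of $\Ext^1_\Lambda(P,Q^0)\to\Ext^1_\Lambda(P,Q^1)$. This proves \eqref{eq:theta}.

By (a) and \eqref{eq:theta} we have $\Hom_B(\Theta,P)=0$. So (1) is a nonempty interval in the complete lattice of torsion-free classes.

Let $\FF$ belong to (1). Then $\CC_\FF$ contains $P$, is closed under images, and satisfies $\Ext^1_\Lambda(P,\CC_\FF)=0$. Each $X\in\CC_\FF$ admits an exact sequence $0\to X'\to P'\to X\to0$ with $P'\in\add P$ and $X'\in\Fac_BP\cap\Sub_BP\subseteq\CC_\FF$. Any extension of $X$ by $Y\in\CC_\FF$ in $\fmod\Lambda$ is a pushout of this sequence along a map $X'\to Y$. That map is $B$-linear, so the extension comes from $\fmod B$ and its middle term lies in $\CC_\FF$. Thus $\CC_\FF$ belongs to (2).

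For $N\in\FF$, Proposition~\ref{prop:tilt}(1) gives an exact sequence $0\to N\to X\to P'\to0$ with $X\in\Fac_BP$ and $P'\in\add P$. Then $X\in\FF$. Hence $\FF=\Sub_B\CC_\FF$, and our map is an order embedding.

Finally, let $\CC$ belong to (2). By Theorems~\ref{thm:hull} and~\ref{thm:cov}, we have $B_\CC=B$, and $\FF=\Sub_B\CC$ is a torsion-free class containing $P$ with $\CC=\CC_\FF$. Equation \eqref{eq:theta} gives $\Hom_B(\Theta,\CC)=0$, so $\FF$ belongs to (1).
\end{proof}

Let $(P,X\oplus M)$ and $(P,Y\oplus M)$ be basic twin tilting modules with $X$ and $Y$ indecomposable. Following \cite[Definition 1.3]{ES}, we call the second a \emph{mutation} of the first if a minimal left $\add M$-approximation of $X$ is injective with cokernel $Y$.

\begin{corollary}\label{cor:mutation}
Suppose that $\Lambda$ is $\tau$-tilting finite, and let $P$ be a basic module satisfying {\upshape(a)--(c)}. There is a basic twin tilting module $(P,I_0)$ from which every basic twin tilting module $(P,I)$ is obtained by a finite sequence of mutations.
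\end{corollary}
\begin{proof}
By \cite[Proposition 2.10]{ES}, there are finitely many IE-closed subcategories of $\fmod\Lambda$, and all are functorially finite. So the interval in Theorem~\ref{thm:interval}(1) is finite. By the dual of Theorem~\ref{thm:cov}, each of its members $\FF$ equals $\Sub_B\bI(\CC_\FF)$, and $\bI(\CC_\FF)$ is a cotilting $B$-module. Let $I_0$ correspond to the least member.

Given $(P,I)$, take a maximal chain of torsion-free classes from $\Sub_BI_0$ to $\Sub_BI$. It lies in the interval, so Proposition~\ref{prop:tilt}(4) applies to each step. Restriction is fully faithful on $\Fac_BP$, so the resulting minimal approximations are also minimal approximations over $\Lambda$. Hence each step is a mutation.
\end{proof}

If $\Lambda$ is hereditary, then $\add P$ is IE-closed \cite[Lemma 2.11]{ES}. Thus $I_0=P$, and we recover \cite[Theorem 3.14]{ES}.

\section{Examples}\label{sec:ex}

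Let $k$ be a field, and write $S_i$ for the simple module at a vertex $i$. The first example shows that twin rigid modules do not give the classification in general.

\begin{example}
Let $\Lambda$ be the algebra with quiver $1\rightleftarrows2$ and radical square zero. Let $Q$ be the projective-injective module with top $S_2$ and socle $S_1$. Put $P=S_1\oplus Q$ and $I=Q\oplus S_2$. Both are rigid, and the sequence $0\to S_1\to Q\to S_2\to0$ shows that $(P,I)$ is twin rigid. The pair also satisfies (T2) and (T3), since it is $(B,DB)$ for a factor algebra $B$ of type $A_2$. However $\Ext^1_\Lambda(S_1,S_2)\ne0$. So (T1) fails, and $\Fac P\cap\Sub I=\add(S_1\oplus Q\oplus S_2)$ is not closed under extensions.
\end{example}

Over a hereditary algebra, a rigid module is tilting in the wide subcategory it generates \cite[Proposition 3.3]{ES}. The next example shows why the general case requires an abelian category which is not a full subcategory of $\fmod\Lambda$.

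\begin{example}\label{ex:square}
Let $\Lambda$ be given by the commutative square with paths $4\to2\to1$ and $4\to3\to1$. Let $Q$ be the projective-injective module with top $S_4$ and socle $S_1$, so that $\rad Q/\soc Q=S_2\oplus S_3$. The module $M=S_1\oplus Q\oplus S_4$ is rigid.

Let $B$ be the algebra of $k$-linear endomorphisms of $Q$ which preserve $\soc Q$ and $\rad Q$. It contains $\Lambda$ and is Morita equivalent to the path algebra of the linearly oriented quiver $A_3$. Over $B$, the module $M$ is the sum of the indecomposable projective-injective module, its socle and its top. So it is both tilting and cotilting. Both $\End_B(M)$ and $\End_\Lambda(M)$ have dimension $5$. By Proposition~\ref{prop:twin}, the pair $(M,M)$ is twin tilting. The corresponding subcategory is $\CC=\add M$, and $B_\CC=B$.

This subcategory is closed under neither kernels nor cokernels. The simple $B$-module $\rad Q/\soc Q$ decomposes over $\Lambda$, so $\Lambda\to B$ is not a ring epimorphism. Any wide subcategory containing $M$ contains all four simple $\Lambda$-modules, and hence equals $\fmod\Lambda$. Since $|M|=3$, the module $M$ is not tilting in any wide subcategory.
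\end{example}

The last example uses the method of Neeman, Ranicki and Schofield \cite{NRS} for realizing finitely presented algebras, up to Morita equivalence, as localizations of finite-dimensional ones.

\begin{example}\label{ex:sl2}
Let $k=\mathbb{C}$. Let $\Lambda$ be the algebra with three simple modules whose representations are diagrams $V_0\to V_1\to V_2$, with four maps $t,e,f,h$ at each step, satisfying
\[
te=et,\quad tf=ft,\quad th=ht,\quad ef-fe=th,\quad he-eh=2te,\quad hf-fh=-2tf
\]
as maps $V_0\to V_2$. The modules in $\fmod\Lambda$ on which both maps $t$ are invertible form a wide subcategory $\WW$. Identifying the three spaces by means of $t$ shows that $\WW$ is equivalent to the category of finite-dimensional representations of $\mathfrak{sl}_2$. By Weyl's theorem $\WW$ is semisimple, with infinitely many simple objects $L_1,L_2,\dots$. Since $\WW$ is closed under extensions, $\Ext^1_\Lambda(\WW,\WW)=0$.

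For $M_n=L_1\oplus\dots\oplus L_n$, the subcategory $\add M_n$ is functorially finite and IE-closed, and corresponds to $(M_n,M_n)$. A left or right finite wide subcategory has at most $|\Lambda|$ simple objects \cite[Corollary 2.10]{Asa}. So for $n\ge4$, the subcategory $\add M_n$ is neither left nor right finite, and lies outside the classification in \cite{GLL}. We also see that $|P|$ is unbounded on the twin tilting modules of this one algebra.

The category $\WW$ itself corresponds to the large twin tilting module $(\bigoplus_nDL_n,\bigoplus_nL_n)$. It has enough Ext-projectives, and infinitely many indecomposable ones. This answers \cite[Question 2.7]{ES} negatively. In particular, having enough Ext-projectives is strictly weaker than the conditions of Theorem~\ref{thm:cov}.
\end{example}

\appendix
\section{Tilting modules and cotilting objects}\label{sec:app}

Here we state the known results used above. Let $B$ be an artin algebra. A module $T\in\fmod B$ is \emph{tilting} if it is rigid, has projective dimension at most one, and admits an exact sequence $0\to B\to T^0\to T^1\to0$ with $T^i\in\add T$. A module $I\in\fmod B$ is \emph{cotilting} if $DI$ is tilting.

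\begin{proposition}\label{prop:tilt}
Let $T$ be a tilting $B$-module.
\begin{enumerate}
\item $\Fac_BT=\{X\in\fmod B\mid\Ext^1_B(T,X)=0\}$, and this is a torsion class with Ext-progenerator $T$. Each $N\in\fmod B$ admits an exact sequence $0\to N\to X\to T'\to0$ with $X\in\Fac_BT$ and $T'\in\add T$.
\item $T$ is a tilting left module over $\Gamma=\End_B(T)$, and $B\to\End_\Gamma(T)^{\op}$ is an isomorphism. Moreover $|T|=|B|$, and $\Gamma$ is derived equivalent to $B$.
\item Every torsion class in $\fmod B$ which has a finite cover and contains $DB$ equals $\Fac_BT'$ for some tilting module $T'$.
\item Let $I$ and $I'$ be basic cotilting $B$-modules with $\Sub_BI\subsetneq\Sub_BI'$ and no torsion-free class strictly in between. Then $I=X\oplus M$ and $I'=Y\oplus M$ with $X,Y$ indecomposable, and a minimal left $\add M$-approximation of $X$ is injective with cokernel $Y$.
\end{enumerate}
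\end{proposition}

Parts (1) and (2) are classical; see \cite[Chapter VI]{ASS} and \cite{Ric}. Part (3) is due to Assem \cite{Ass} and Smal{\o} \cite{Sma}. Part (4) follows by duality from \cite[Theorem A.7]{ES}, which goes back to Riedtmann--Schofield and Happel--Unger.

Now let $\GG$ be a Grothendieck category, and form $\Cogen I$ using products in $\GG$. An object $I$ is \emph{cotilting} if $\Cogen I=\{X\in\GG\mid\Ext^1_\GG(X,I)=0\}$ and this class contains a generator \cite[Definition 2.4]{CS}. In this case $\Cogen I$ is called a \emph{cotilting class}.

\begin{proposition}\label{prop:large}
The following statements hold.
\begin{enumerate}
\item A cotilting class $\Cogen I$ is a torsion-free class. Each of its objects embeds in a product of copies of $I$ with cokernel in $\Cogen I$.
\item Let $\GG$ be locally noetherian, and let $\cA$ be its category of noetherian objects. Intersecting with $\cA$ gives a bijection from the cotilting classes in $\GG$ to the generating torsion-free classes of torsion pairs in $\cA$.
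\item A cotilting module in $\fmod B$ is a cotilting object of $\Mod B$.
\end{enumerate}
\end{proposition}

Part (1) is \cite[Lemmas 2.6 and 2.8]{CS}. Part (2) is the classification proved in \cite[Section 3]{CS}, which goes back to Buan and Krause \cite{BK}. Part (3) is the standard fact that the dual of a tilting module is cotilting in the category of all modules.

\end{document}
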